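\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\less}{\setminus}
\newcommand{\dfn}[1]{\textsl{#1}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Reed's Conjecture and its superlocal strengthening\\ hold for all $2K_2$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed conjectured in 1998 that every graph satisfies $\chi\le\lceil(\Delta+\omega+1)/2\rceil$, where $\chi$, $\Delta$ and $\omega$ are its chromatic number, maximum degree and clique number. Edwards and King proposed a ``superlocal'' strengthening, in which $\Delta$ and $\omega$ are replaced by the degrees and clique sizes at the two ends of a single edge. Brause, Gei{\ss}er and Schiermeyer listed Reed's Conjecture as open for $2K_2$-free graphs. We prove both conjectures for every $2K_2$-free graph, with no assumption on its order or maximum degree. We also show that the chromatic number of such a graph lies below Reed's bound by at least $\sqrt{(\chi-\omega)/8}-5$. The proofs locate a small clique or an induced cycle of length five whose poorly attached vertices fall into a few independent sets, and compare those sets with the classes of a greedy coloring.
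\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. The chromatic number, clique number, independence number and maximum degree of a graph $G$ are written $\chi(G)$, $\omega(G)$, $\alpha(G)$ and $\Delta(G)$. For $v\in V(G)$, let $d_G(v)$ be the degree of $v$ and let $\omega_G(v)$ be the size of a largest clique containing $v$. When there is no subscript, the graph meant is the one named $G$. For disjoint $X,Y\subseteq V(G)$, let $e(X,Y)$ be the number of edges between them. The set $X$ is \dfn{complete} to $Y$ when $e(X,Y)=|X||Y|$, and \dfn{anticomplete} to $Y$ when $e(X,Y)=0$. We write $G[X]$ for the subgraph induced by $X$ and $G\less X$ for the graph left after deleting $X$. We identify a vertex $x$ with the set $\{x\}$, and put $[k]:=\{1,\dots,k\}$.\medskip

A graph is \dfn{$H$-free} when none of its induced subgraphs is isomorphic to $H$. The graph $2K_2$ consists of two disjoint edges, and $P_5$ is the path on five vertices. A graph is \dfn{critical} if deleting any vertex lowers its chromatic number. Every graph satisfies $\omega(G)\le\chi(G)\le\Delta(G)+1$, and a well-known conjecture of Reed places $\chi(G)$ in the lower half of this range.

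\begin{conj}[Reed's Conjecture~\cite{Reed98}]\label{c:Reed}
Every graph $G$ satisfies $\chi(G)\le\ceil{\frac{\Delta(G)+\omega(G)+1}{2}}$.
\end{conj}

Reed proved the fractional relaxation of Conjecture~\ref{c:Reed}; see~\cite{MR02}. For sufficiently large $\Delta(G)$, Hurley, de Joannis de Verclos and Kang~\cite{HJK22} obtained $\chi(G)\le\lceil 0.881(\Delta(G)+1)+0.119\,\omega(G)\rceil$. The conjectured bound itself is known for graphs with disconnected complement~\cite{Rab08}, for graphs with no odd hole~\cite{AKS11}, and for claw-free graphs~\cite{King09,KR15}, which include the graphs with $\alpha(G)\le2$.\medskip

Among $P_5$-free graphs, Conjecture~\ref{c:Reed} has been verified when further induced subgraphs are excluded~\cite{AKS11,FV12}, for instance the gem~\cite{CKMM20} or the banner~\cite{BGS22}. It also holds for connected $P_5$-free graphs whose order is large in terms of their clique number~\cite{Sch16}. For the subclass of $2K_2$-free graphs, Wagon~\cite{Wagon80} proved that $\chi(G)\le\binom{\omega(G)+1}{2}$, which gives the conjecture when $\Delta(G)\ge\omega(G)^2-2$. Brause, Gei{\ss}er and Schiermeyer~\cite{BGS22} single out $2K_2$-free graphs as an open case. An earlier arXiv note of Dhurandhar~\cite{Dhu17} claims Conjecture~\ref{c:Reed} for the larger class in Corollary~\ref{c:hammer} below. We have not verified that claim and do not use it, and the bounds proved here are stronger.\medskip

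King~\cite{King09} conjectured that $\Delta(G)+\omega(G)$ can be replaced in Conjecture~\ref{c:Reed} by the maximum of $d(v)+\omega(v)$ over all vertices $v$. Edwards and King~\cite{EK14} went further by averaging this quantity over the ends of an edge.

\begin{conj}[Superlocal Reed's Conjecture~\cite{EK14}]\label{c:super}
Every graph $G$ with $E(G)\ne\emptyset$ has an edge $uv$ such that
\[\chi(G)\le\ceil{\frac{d(u)+d(v)+\omega(u)+\omega(v)+2}{4}}.\]
\end{conj}

They proved the fractional relaxation of Conjecture~\ref{c:super}, and proved the conjecture for quasi-line graphs and for graphs with $\alpha(G)\le2$. Our main result settles Conjecture~\ref{c:super}, and with it the conjectures of King and Reed, for $2K_2$-free graphs.

\begin{restatable}{thm}{superlocal}\label{t:main}
Every $2K_2$-free graph $G$ with $E(G)\ne\emptyset$ has an edge $uv$ such that
\[\chi(G)\le\ceil{\frac{d(u)+d(v)+\omega(u)+\omega(v)+2}{4}}.\]
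In particular, $\chi(G)\le\ceil{\frac{\Delta(G)+\omega(G)+1}{2}}$.
\end{restatable}

Complete graphs attain the bound, and the cycle $C_5$ shows that the rounding is necessary. Our second result says that a $2K_2$-free graph can come close to Reed's bound only if its chromatic number is close to its clique number.

\begin{restatable}{thm}{beyond}\label{t:gap}
Every $2K_2$-free graph $G$ satisfies
\[\chi(G)\le\frac{\Delta(G)+\omega(G)}{2}+5-\sqrt{\frac{\chi(G)-\omega(G)}{8}}.\]
\end{restatable}

The square root cannot be replaced by any power greater than $2/3$. Spencer~\cite{Spe77} showed that there are $n$-vertex graphs with no cycle of length three or four and with independence number $O(n^{2/3}\log n)$. Their complements are $2K_2$-free and have $\chi\ge n/2$, $\Delta<n$ and $\omega=O(n^{2/3}\log n)$.\medskip

Sections~\ref{s:main} and~\ref{s:gap} contain the proofs of the two theorems. We start from the idea that Song and Tibbetts~\cite{ST25} used to prove the Dominating Hadwiger's Conjecture for $2K_2$-free graphs, and that has its roots in the work of Wagon~\cite{Wagon80} and Micu~\cite{Micu05}. One chooses a small induced subgraph so that each vertex with too few neighbors in it is anticomplete to one of its edges. Such vertices then lie in a few independent sets. In~\cite{ST25} these sets are deleted and the subgraph supplies branch sets of a minor. Here we first delete maximum independent sets, as in Reed's fractional argument~\cite{MR02}, and choose the subgraph in what remains. The independent sets of poorly attached vertices cannot be larger than the deleted sets. This forces the vertices of the subgraph to have, on average, two neighbors in each deleted set, up to a small total error that does not depend on how many sets were deleted.

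To overcome that error we exchange a vertex with its only neighbor in a color class, a device also used by Rabern~\cite{Rab08}. The graph that remains is handled by matchings in its complement, as is usual for graphs with independence number two~\cite{King09,EK14}. For this we need the following theorem; see also~\cite{Ste03}.

\begin{thm}[Gallai~\cite{Gal63}]\label{t:Gallai}
If $G$ is a critical graph whose complement is connected, then $|V(G)|\ge2\chi(G)-1$.
\end{thm}

Both of our theorems extend to a larger class. The \dfn{hammer} is obtained by identifying a vertex of a triangle with an end of a path of length two. We include the brief proof of the reduction that we need.

\begin{thm}[Brause, Gei{\ss}er and Schiermeyer~\cite{BGS22}]\label{t:hammer}
Every critical $\{P_5,\text{hammer}\}$-free graph is $2K_2$-free.
\end{thm}

\begin{proof}
Suppose that such a graph $G$ has an induced $2K_2$. Choose disjoint sets $A$ and $B$, anticomplete to each other and each inducing a connected graph on at least two vertices, with $A\cup B$ maximal. Let $x\notin A\cup B$ have a neighbor in $A\cup B$. By maximality, $x$ has neighbors in both $A$ and $B$. Take an edge $bb'$ of $G[B]$ with $xb\in E(G)$. If $x$ is not complete to $A$, then $G[A]$ has an edge $aa'$ with $xa\in E(G)$ and $xa'\notin E(G)$, and $\{a',a,x,b,b'\}$ induces a $P_5$ or a hammer. So $x$ is complete to $A$, and likewise to $B$. We may assume that $\chi(G[A])\le\chi(G[B])$. Any $(\chi(G)-1)$-coloring of $G\less A$ now extends to $G$ by coloring $A$ with the colors used on $B$, a contradiction.
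\end{proof}

The bounds in our two theorems do not increase when we pass to a critical induced subgraph with the same chromatic number. This gives the following.

\begin{cor}\label{c:hammer}
Theorems~\ref{t:main} and~\ref{t:gap} hold for all $\{P_5,\text{hammer}\}$-free graphs.
\end{cor}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $I_1,\dots,I_t$ be disjoint sets of vertices of a graph $G$, where $t\ge0$, and let $G_i:=G\less(I_1\cup\dots\cup I_i)$ for $0\le i\le t$. We call $(I_1,\dots,I_t)$ a \dfn{greedy sequence} if, for each $i\in[t]$, the set $I_i$ is a maximum independent set of $G_{i-1}$ and $|I_i|\ge3$. The graph $G_t$ is its \dfn{remainder}. Note that $\chi(G)\le t+\chi(G_t)$.

For a clique $K$ and a vertex $u\notin K$, let $\rho_K(u)$ be the number of edges $ab$ of $G[K]$ such that $u$ is anticomplete to $\{a,b\}$. For $X\subseteq V(G)\less K$, let $\rho_K(X):=\sum_{u\in X}\rho_K(u)$. The next two lemmas are used in both proofs.

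\begin{lem}\label{l:rho}
Let $(I_1,\dots,I_t)$ be a greedy sequence in a $2K_2$-free graph $G$, and let $K$ be a clique of its remainder. Then for each $i\in[t]$,
\[\rho_K(V(G_{i-1})\less K)\le\binom{|K|}{2}(|I_i|-1).\]
\end{lem}

\begin{proof}
Let $ab$ be an edge of $G[K]$, and let $M$ be the set of vertices of $G_{i-1}\less K$ that are anticomplete to $\{a,b\}$. An edge inside $M$ would form an induced $2K_2$ with $ab$. Hence $M\cup\{a\}$ is an independent set of $G_{i-1}$, and so $|M|\le|I_i|-1$. Summing over the edges of $G[K]$ gives the result.
\end{proof}

\begin{lem}\label{l:crit}
Let $F_0$ be a critical $2K_2$-free graph with $\alpha(F_0)\le2$. Let $H$ be its complement, and let $H_1,\dots,H_q$ be the components of $H$. Then the following hold.
\begin{enumerate}
\item[(a)] $H$ has no cycle of length three or four.
\item[(b)] $|V(F_0)|=2\chi(F_0)-q$, and $H_i\less v$ has a perfect matching for all $i\in[q]$ and $v\in V(H_i)$.
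\item[(c)] If $uv\in E(H_i)$, then the vertices of $H_i\less\{u,v\}$ that are adjacent in $H$ to $u$ or $v$ form a clique of $F_0$ of size $d_H(u)+d_H(v)-2$.
\end{enumerate}
\end{lem}

\begin{proof}
The graph $H$ has no triangle because $\alpha(F_0)\le2$. A cycle of length four in $H$ would therefore be induced, and would give an induced $2K_2$ in $F_0$. This proves (a), and (c) follows from (a).

Let $F_i:=F_0[V(H_i)]$ for $i\in[q]$. The sets $V(F_1),\dots,V(F_q)$ are pairwise complete in $F_0$. Hence $\chi(F_0)=\sum_{i=1}^q\chi(F_i)$ and each $F_i$ is critical. Theorem~\ref{t:Gallai} gives $|V(F_i)|\ge2\chi(F_i)-1$. On the other hand, for each $v\in V(F_i)$, the graph $F_i\less v$ can be partitioned into $\chi(F_i)-1$ independent sets, each of size at most two. So all of these sets have size two and $|V(F_i)|=2\chi(F_i)-1$. This proves (b).
\end{proof}

We can now prove the main theorem. \superlocal*

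\begin{proof}
Let $G$ be a counterexample. Then every edge $uv$ of $G$ satisfies
\begin{equation}\label{e:counter}
(d(u)+\omega(u)+1)+(d(v)+\omega(v)+1)\le4\chi(G)-4.
\end{equation}
The left side is at least $8$, so $\chi(G)\ge3$.

Consider partitions of $V(G)$ into non-empty independent sets. Call one such partition \dfn{better} than another if it has more parts of size $s$, where $s$ is the largest size at which their numbers of parts differ. Choose a partition $\{I_1,\dots,I_m\}$ such that no partition is better, and order it so that $|I_1|\ge\dots\ge|I_m|$. Let $G_i:=G\less(I_1\cup\dots\cup I_i)$. Then $I_i$ is a maximum independent set of $G_{i-1}$ for each $i\in[m]$, since otherwise we could obtain a better partition by repartitioning $V(G_{i-1})$.

Let $t\ge0$ be the largest integer such that $\chi(G_t)\ge3$ and $|I_i|\ge3$ for all $i\in[t]$. Then $(I_1,\dots,I_t)$ is a greedy sequence. Let $F:=G_t$ and $h:=\chi(F)$, so that $\chi(G)\le t+h$. If $\alpha(F)\ge3$, then $|I_{t+1}|\ge3$, and so $\chi(G_{t+1})\le2$ by the choice of $t$. Hence
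\begin{equation}\label{e:stop}
h=3\quad\text{or}\quad\alpha(F)\le2.
\end{equation}

\begin{claim}\label{exchange}
Let $i\in[t]$.
\begin{enumerate}
\item[(a)] If $S$ is an independent set of $F$, then at least $|S|$ vertices of $I_i$ have a neighbor in $S$.
\item[(b)] If $v\in V(F)$ has exactly one neighbor $x$ in $I_i$, then $\alpha(G[(V(F)\less v)\cup\{x\}])\le\alpha(F)$.
\end{enumerate}
\end{claim}

\begin{proof}
If (a) fails, then replacing the neighbors of $S$ in $I_i$ by $S$ gives an independent set of $G_{i-1}$ larger than $I_i$.

Suppose that (b) fails. Replace $I_i$ by $(I_i\less x)\cup\{v\}$, which is an independent set of the same size. Replace $I_{t+1},\dots,I_m$ by a partition of $(V(F)\less v)\cup\{x\}$ into independent sets, one of which has more than $\alpha(F)=|I_{t+1}|$ vertices. The resulting partition of $V(G)$ is better, a contradiction.
\end{proof}

Let $Z\subseteq V(F)$. For $i\in[t]$, we say that $I_i$ is \dfn{deficient} for $Z$ if $e(Z,I_i)<2|Z|$, and in that case its \dfn{loss} is $2|Z|-e(Z,I_i)$. Let $\ell(Z)$ be the sum of the losses of all sets that are deficient for $Z$. Define
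\[g(v):=d_F(v)+\omega(v)+3-2h\ \text{ for } v\in V(F),\qquad g(Z):=\sum_{v\in Z}g(v).\]
Here the degree is taken in $F$, while $\omega(v)$ is taken in $G$.

\begin{claim}\label{balance}
If $Z\subseteq V(F)$ induces a cycle, then $g(Z)\le\ell(Z)$.
\end{claim}

\begin{proof}
Summing \eqref{e:counter} over the edges of the cycle and using $\chi(G)\le t+h$, we obtain
\[\sum_{v\in Z}(d(v)+\omega(v)+1)\le|Z|(2t+2h-2).\]
The claim follows, because
\[\sum_{v\in Z}d(v)=\sum_{v\in Z}d_F(v)+\sum_{i=1}^te(Z,I_i)\ge\sum_{v\in Z}d_F(v)+2t|Z|-\ell(Z).\qedhere\]
\end{proof}

The next two claims bound $\ell(Z)$ by absolute constants when $Z$ induces a triangle or a $C_5$.

\begin{claim}\label{triangle}
Let $K$ be a clique of size three in $F$, and let $r:=\rho_K(V(F)\less K)$. Then $\ell(K)\le7-\min\{r,3\}$.
\end{claim}

\begin{proof}
Write $\rho:=\rho_K$. Let $D_1,\dots,D_p$ be the sets that are deficient for $K$, in the order in which they occur in the greedy sequence. Let $\delta_j:=6-e(K,D_j)$ be the loss of $D_j$. By Claim~\ref{exchange}(a), every vertex of $K$ has a neighbor in $D_j$, so $\delta_j\le3$. We may therefore assume that $p\ge2$. By Lemma~\ref{l:rho},
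\begin{equation}\label{e:rho}
\rho(D_j)+\dots+\rho(D_p)+r\le3(|D_j|-1)\quad\text{for each } j\in[p].
\end{equation}
A vertex $u\notin K$ with $0,1,2,3$ neighbors in $K$ has $\rho(u)=3,1,0,0$, respectively. Thus
\begin{equation}\label{e:vertex}
e(K,u)+\rho(u)\ge2,\qquad\text{and}\qquad e(K,u)+\rho(u)=3\ \text{ if } e(K,u)=0.
\end{equation}
Summing \eqref{e:vertex} over $D_j$ gives
\begin{equation}\label{e:later}
\delta_j\le\rho(D_j)-2(|D_j|-3)\le\rho(D_j).
\end{equation}
Let $b$ be the number of vertices of $D_1$ that have a neighbor in $K$. Then $b\le e(K,D_1)\le5$. By \eqref{e:vertex}, we have $e(K,D_1)+\rho(D_1)\ge3|D_1|-b$, that is,
\[\delta_1\le6-3|D_1|+b+\rho(D_1).\]
Add \eqref{e:later} for $j=2,\dots,p$ to this inequality, and apply \eqref{e:rho} with $j=1$. This yields
\[\ell(K)\le b+3-r-2(|D_2|-3).\]
Hence $\ell(K)\le7-r$ unless $b=5$ and $|D_2|=3$. In the remaining case $\delta_1=1$. By \eqref{e:later}, and by \eqref{e:rho} with $j=2$, we then have $\delta_2+\dots+\delta_p\le6-r$. So again $\ell(K)\le7-r$.
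\end{proof}

\begin{claim}\label{pentagon}
If $Z\subseteq V(F)$ induces a $C_5$, then $\ell(Z)\le5$. If equality holds, then $\alpha(F)\ge3$ and at least four vertices of $Z$ lie in triangles of $G$.
\end{claim}

\begin{proof}
Let $v_1,\dots,v_5$ be the vertices of $Z$ in cyclic order, with subscripts read modulo $5$. A vertex outside $Z$ is a \dfn{$j$-vertex} if it has exactly $j$ neighbors in $Z$. If $u\notin Z$ is adjacent to $v_i$, then $u$ is adjacent to $v_{i+2}$ or $v_{i+3}$, as otherwise $\{u,v_i,v_{i+2},v_{i+3}\}$ induces $2K_2$. Consequently there are no $1$-vertices, and the two non-neighbors in $Z$ of a $3$-vertex are non-adjacent. Moreover, the neighbors in $Z$ of a $2$-vertex are $v_{i-1}$ and $v_{i+1}$ for some $i$, which we call its \dfn{index}.

Let $u,u'\notin Z$ be distinct and non-adjacent. We record three facts.
\begin{enumerate}
\item[(i)] If $u$ and $u'$ are $2$-vertices, then their indices are not consecutive. Indeed, if the indices were $i$ and $i+1$, then the edges $uv_{i-1}$ and $u'v_{i+2}$ would induce $2K_2$.
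\item[(ii)] If $u$ and $u'$ are $3$-vertices, then they have a common non-neighbor in $Z$. Otherwise we may assume that their non-neighbors in $Z$ are $v_{i-1},v_{i+1}$ and $v_i,v_{i+2}$, respectively. Then the edges $uv_{i+2}$ and $u'v_{i-1}$ induce $2K_2$.
\item[(iii)] If $u$ is a $2$-vertex and $u'$ is a $4$-vertex with $u'v_i\notin E(G)$, then $uv_i\notin E(G)$. Otherwise $u$ has a non-neighbor $v\in\{v_{i+2},v_{i+3}\}$, and the edges $uv_i$ and $u'v$ induce $2K_2$.
\end{enumerate}

Let $D$ be deficient for $Z$, so that $e(Z,D)\le9$. Let $D'$ be the set of vertices of $D$ that have a neighbor in $Z$. By (i), there is an $a$ such that every $2$-vertex in $D$ has index $a$ or $a+2$. Then all $0$-vertices and $2$-vertices of $D$ are anticomplete to $\{v_a,v_{a+2}\}$. By Claim~\ref{exchange}(a), at least two vertices of $D$ have three or more neighbors in $Z$. Hence either $|D'|=2$, or $|D'|=3$ and the numbers of neighbors in $Z$ of its vertices are $(3,3,3)$, $(2,3,3)$ or $(2,3,4)$.

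Suppose that the numbers are $(3,3,3)$. The three pairs of non-neighbors are edges of the complement of $G[Z]$, and by (ii) they pairwise intersect. That complement has no triangle, so the three pairs have a common vertex. This vertex has no neighbor in $D$, contrary to Claim~\ref{exchange}(a).

Suppose next that the numbers are $(2,3,3)$. Write $D'=\{x,y,y'\}$, where $x$ is the $2$-vertex. By (ii) and Claim~\ref{exchange}(a), some $v_i$ has $x$ as its only neighbor in $D$. Let $v\in\{v_{i+2},v_{i+3}\}$. By Claim~\ref{exchange}(a) applied to $\{v_i,v\}$, the vertex $v$ is adjacent to $y$ or $y'$, say $y$. Since $\{x,v_i,y,v\}$ does not induce $2K_2$, we have $xv\in E(G)$. Thus $x$ is complete to $\{v_i,v_{i+2},v_{i+3}\}$, a contradiction.

Every deficient set $D$ is therefore of one of two types.
\begin{itemize}
\item \dfn{Type A}: $|D'|=2$. The set $D$ contains $|D|-2\ge1$ vertices that are $0$-vertices, and its loss is at most $4$.
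\item \dfn{Type B}: $D'$ consists of a $2$-vertex, a $3$-vertex and a $4$-vertex. The loss of $D$ is $1$.
\end{itemize}

We may assume that some set is deficient. Let $D_1$ be the first deficient set in the greedy sequence, and let $U$ be the union of all deficient sets. Then $D_1$ is a maximum independent set of $G[U\cup Z]$. For $i\in[5]$, let $L_i$ consist of the $0$-vertices in $U$ and the $2$-vertices of index $i$ in $U$. The set $L_i$ is anticomplete to $\{v_{i+2},v_{i+3}\}$, so it is independent. Then $L_i\cup\{v_i,v_{i+2}\}$ is independent too, and hence
\begin{equation}\label{e:L}
|L_i|\le|D_1|-2\quad\text{for each } i\in[5].
\end{equation}

If $D_1$ has type A, then $|L_i\cap D_1|=|D_1|-2$ for every $i$. By \eqref{e:L}, no other deficient set contains a $0$-vertex or a $2$-vertex. So $D_1$ is the only deficient set, and $\ell(Z)\le4$.

Now let $D_1$ have type B, with $2$-vertex $x$, $3$-vertex $y$ and $4$-vertex $z$. If $a$ is the index of $x$, then $|L_a\cap D_1|=|D_1|-2$. By \eqref{e:L}, no other deficient set contains a $0$-vertex, and so all deficient sets have type B. Exactly $|D_1|-3$ vertices of $D_1$ are $0$-vertices, so \eqref{e:L} also shows that $U$ contains at most one $2$-vertex of each index. There are thus at most five deficient sets, and $\ell(Z)\le5$.

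It remains to check the last assertion of the claim when $D_1$ has type B. Each of the four neighbors of $z$ in $Z$ lies in a triangle with $z$. Let $v$ be the non-neighbor of $z$ in $Z$. By (iii) and Claim~\ref{exchange}(a), the vertex $y$ is the unique neighbor of $v$ in $D_1$. Together with its two non-neighbors in $Z$, the vertex $y$ forms an independent set of size three in $(V(F)\less v)\cup\{y\}$. Claim~\ref{exchange}(b) now gives $\alpha(F)\ge3$.
\end{proof}

We finish by finding a cycle that violates Claim~\ref{balance}. Let $F_0$ be a critical induced subgraph of $F$ with $\chi(F_0)=h$.

\begin{claim}\label{notcomplete}
$F_0$ is not a complete graph.
\end{claim}

\begin{proof}
Suppose that $F_0=K_h$, and let $K$ consist of three of its vertices. If there is a vertex $u\in V(F)\less V(F_0)$, then \eqref{e:vertex} and Claim~\ref{triangle} give
\[g(K)\ge6+e(K,u)\ge8-\rho_K(u)>\ell(K),\]
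contrary to Claim~\ref{balance}. Thus $F=F_0$.

By Claim~\ref{balance}, we have $\ell(K)\ge g(K)\ge6$, so some $I_i$ is deficient for $K$. By Claim~\ref{exchange}(a), some $v\in K$ has exactly one neighbor $x$ in $I_i$. Since $\alpha(F)=1$, Claim~\ref{exchange}(b) shows that $x$ is complete to $V(F)\less v$. Hence $V(F)\cup\{x\}$ is a clique of size $h+1$. It follows that $g(K)\ge9>\ell(K)$, again contrary to Claim~\ref{balance}.
\end{proof}

If $h=3$, then $F_0$ is an odd cycle. In that case $F_0=C_5$, by Claim~\ref{notcomplete} and because $G$ is $2K_2$-free. Together with \eqref{e:stop}, this shows that $\alpha(F_0)\le2$ in all cases. Let $H$ and $H_1,\dots,H_q$ be as in Lemma~\ref{l:crit}. By Claim~\ref{notcomplete}, we may assume that $H_1$ has an edge.

For $v\in V(H_1)$, let $\omega_1(v)$ be the size of a largest clique of $G[V(H_1)]$ containing $v$. We can enlarge such a clique by one vertex from each other component of $H$, so $\omega(v)\ge\omega_1(v)+q-1$. By Lemma~\ref{l:crit}(b), we also have $d_F(v)\ge2h-q-1-d_H(v)$. Therefore
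\begin{equation}\label{e:gain}
g(v)\ge\omega_1(v)-d_H(v)+1\quad\text{for each } v\in V(H_1).
\end{equation}

\begin{claim}\label{fivecycle}
$H_1$ is a cycle of length five.
\end{claim}

\begin{proof}
Suppose that some $z\in V(H_1)$ has three neighbors $a_1,a_2,a_3$ in $H$. By Lemma~\ref{l:crit}(a), the set $K:=\{a_1,a_2,a_3\}$ is a clique of $F$. Since $\rho_K(z)=3$, Claim~\ref{triangle} gives $\ell(K)\le4$. Put $a_4:=a_1$. For $i\in[3]$, the clique that Lemma~\ref{l:crit}(c) associates with the edge $za_{i+1}$ of $H$ contains $a_i$. Hence
\[\omega_1(a_i)\ge d_H(z)+d_H(a_{i+1})-2\ge d_H(a_{i+1})+1.\]
Summing \eqref{e:gain} over $K$ now gives $g(K)\ge6$, contrary to Claim~\ref{balance}.

So $H_1$ is a path or a cycle. By Lemma~\ref{l:crit}(b), it has odd order. It has no vertex of degree one, since deleting the neighbor of such a vertex would leave a graph with no perfect matching. By Lemma~\ref{l:crit}(a), it follows that $H_1$ is a cycle $u_1u_2\cdots u_n$ of odd length $n\ge5$.

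Suppose that $n\ge7$. Then $K:=\{u_1,u_3,u_5\}$ is a clique of $F$, and $g(K)\ge6$ by \eqref{e:gain}. But $\rho_K(u_2)\ge1$ and $\rho_K(u_4)\ge1$, so $\ell(K)\le5$ by Claim~\ref{triangle}. This contradicts Claim~\ref{balance}. Hence $n=5$.
\end{proof}

By Claim~\ref{fivecycle}, the set $Z:=V(H_1)$ induces a $C_5$ in $F$, and $g(Z)\ge5$ by \eqref{e:gain}. Claims~\ref{balance} and~\ref{pentagon} force $g(Z)=\ell(Z)=5$. By Claim~\ref{pentagon}, we then have $\alpha(F)\ge3$, and at least four vertices $v\in Z$ have $\omega(v)\ge3$. Now $h=3$ by \eqref{e:stop}, so the definition of $g$ gives $g(v)\ge\omega(v)-1$ for every $v\in Z$. Thus $g(Z)\ge9$. This contradiction proves Theorem~\ref{t:main}.
\end{proof}

\section{Proof of Theorem~\ref{t:gap}}\label{s:gap}

We now use a clique of size four in place of a triangle. Up to a bounded total error, its vertices have on average $9/4$ neighbors in each set of a greedy sequence, and the surplus over $2$ yields our second theorem. \beyond*

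\begin{proof}
Write $\chi$, $\omega$ and $\Delta$ for the parameters of $G$, and let $\sigma:=\Delta+\omega+2-2\chi$. We have $\sigma\ge0$: this is clear if $G$ has no edge, and otherwise it follows from Theorem~\ref{t:main}. The required inequality is equivalent to
\begin{equation}\label{e:goal}
\chi-\omega\le2(\sigma+8)^2.
\end{equation}
We may therefore assume that $\chi\ge9$. Choose a longest greedy sequence $(I_1,\dots,I_t)$ whose remainder $F$ has $h:=\chi(F)\ge9$. Then $\chi\le t+h$, and either $h=9$ or $\alpha(F)\le2$.

\begin{claim}\label{four}
If $K$ is a clique of size four in $F$, then $4\Delta\ge9t-27+\sum_{v\in K}d_F(v)$.
\end{claim}

\begin{proof}
It suffices to show that $\sum_{i=1}^te(K,I_i)\ge9t-27$. Let $D_1,\dots,D_p$ be the sets $I_i$ with $e(K,I_i)\le8$, in their order in the sequence. We may assume that $p\ge1$.

For a vertex $u\notin K$ with $0,1,2,3,4$ neighbors in $K$, the sum $e(K,u)+\rho_K(u)$ equals $6,4,3,3,4$, respectively. Since $|D_j|\ge3$, this gives $9-e(K,D_j)\le\rho_K(D_j)$ for each $j\in[p]$. At most eight vertices of $D_1$ have a neighbor in $K$, so we also have $e(K,D_1)+\rho_K(D_1)\ge6|D_1|-24$. By Lemma~\ref{l:rho},
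\[\sum_{j=1}^p\bigl(9-e(K,D_j)\bigr)\le33-6|D_1|+\sum_{j=1}^p\rho_K(D_j)\le33-6|D_1|+6(|D_1|-1)=27.\qedhere\]
\end{proof}

Suppose first that $h=9$. By Wagon's bound $\chi(F)\le\binom{\omega(F)+1}{2}$, the graph $F$ has a clique of size four. Thus $\omega\ge4$, and Claim~\ref{four} gives $4\Delta\ge9t-15$. It follows that
\[4\sigma\ge(9t-15)+16+8-8(t+9)=t-63.\]
Hence $\chi-\omega\le t+5\le4\sigma+68$, which implies \eqref{e:goal}.\medskip

We may now assume that $\alpha(F)\le2$. Let $F_0$ be a critical induced subgraph of $F$ with $\chi(F_0)=h$, and let $H$ and $H_1,\dots,H_q$ be as in Lemma~\ref{l:crit}. Define
\[n_i:=|V(H_i)|,\qquad w_i:=\alpha(H_i),\qquad a:=1+\sum_{i=1}^q(w_i-1).\]
Then $w_i\le a$ for each $i\in[q]$, and $\omega\ge\sum_{i=1}^qw_i=a+q-1$. By Lemma~\ref{l:crit}(b), each $n_i$ is odd and $h=\sum_{i=1}^q(n_i+1)/2$.

\begin{claim}\label{slack}
$t+2a\le4\sigma+31$.
\end{claim}

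\begin{proof}
Call a vertex $v$ of $H$ \dfn{low} if $d_H(v)\le a/2+1$. By Lemma~\ref{l:crit}(c), every edge of $H$ has a low end. Isolated vertices are low as well, so each $H_i$ contains a low vertex $v$. Every edge of a perfect matching of $H_i\less v$ contains a further low vertex. Thus $H_i$ has at least $(n_i+1)/2$ low vertices, and $H$ has at least $h\ge9$.

Since $\alpha(F)\le2$ and the Ramsey number $R(3,4)$ equals $9$, some four low vertices form a clique $K$ of $F$. By Lemma~\ref{l:crit}(b), each $v\in K$ has $d_F(v)\ge2h-q-2-a/2$. Claim~\ref{four} now gives
\[4\sigma\ge(9t-27)+(8h-4q-8-2a)+4(a+q-1)+8-8(t+h)=t+2a-31.\qedhere\]
\end{proof}

The graph $H_i$ has no triangle, so its maximum degree is at most $w_i$. It is therefore $(w_i+1)$-colorable, and $n_i\le w_i(w_i+1)$. As $n_i$ is odd, we even have $n_i+1\le w_i(w_i+1)$. Consequently
\[h-\omega\le\sum_{i=1}^q\left(\frac{n_i+1}{2}-w_i\right)\le\sum_{i=1}^q\frac{w_i(w_i-1)}{2}\le\frac{a^2}{2}.\]
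Let $x:=2\sigma+16$. By Claim~\ref{slack}, we have $0\le a\le x$ and $t\le2(x-a)$. The function $a\mapsto2(x-a)+a^2/2$ is convex, so
\[\chi-\omega\le t+h-\omega\le2(x-a)+\frac{a^2}{2}\le\max\left\{2x,\frac{x^2}{2}\right\}=2(\sigma+8)^2.\]
This is \eqref{e:goal}, and Theorem~\ref{t:gap} follows.
\end{proof}

\end{document}
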